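\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Failure of the lifting property]{Two Projections Obstruct the Lifting Property for Uncountable Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Gould's theorem that $C^*(G)$ fails the lifting property whenever the discrete group $G$ has an uncountable abelian subgroup. From two noncommuting projections in $M_2$, we write down an explicit $*$-homomorphism with no completely positive contractive lift. The construction applies to $C(X)$ for every nonempty compact Hausdorff space $X$ without $G_\delta$ points, and it uses no forcing.
\end{abstract}

\maketitle

\section{Introduction}

A unital $C^*$-algebra $A$ has the \textit{lifting property} (LP) if each completely positive contractive (cpc) map from $A$ into a quotient $C^*$-algebra $B/J$ comes from a cpc map into $B$. It has the \textit{local lifting property} (LLP) if such lifts exist on each finite-dimensional operator subsystem of $A$. By the theorem of Choi and Effros \cite{CE}, nuclear algebras have the LLP, and the separable ones have the LP.

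The standard example of a nuclear algebra without the LP is $\ell^\infty/c_0$ \cite[\S 3]{OZA}. It contains uncountably many pairwise orthogonal nonzero projections, which the faithful trace rules out in the $C^*$-algebra of a discrete abelian group. Fournier-Facio and Willett \cite[Question 1.13]{FW} asked whether an uncountable group can have a full $C^*$-algebra with the LP, singling out free groups and free abelian groups. Gould \cite{GOU} settled the abelian case, and so separated the LP from the LLP among full group $C^*$-algebras, with the following result.

\begin{introthm}[Theorem \ref{group2}]\label{group}
If a discrete group $G$ has an uncountable abelian subgroup, then $C^*(G)$ fails the LP. This applies in particular when $G$ itself is uncountable and abelian.
\end{introthm}

The proof in \cite{GOU} first treats compact Hausdorff spaces $X$ which are totally disconnected, are not extremally disconnected, and have no $G_\delta$ points. It forces the continuum hypothesis, shows that enough of the LP survives the forcing, and applies a theorem of Koszmider to realize $C(X)$ as a masa of the Calkin algebra. It then uses the structure of abelian groups to exhibit $C(2^{\aleph_1})$ as a retract of $C^*(G)$ under unital completely positive (ucp) maps.

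We avoid these steps by defining a nonliftable map directly. Of the three conditions on $X$, only the last is needed.

\begin{introthm}[Theorem \ref{space2}]\label{space}
If $X$ is a nonempty compact Hausdorff space with no $G_\delta$ points, then $C(X)$ fails the LP.
\end{introthm}

Since $X$ may now be connected, Theorem \ref{space} applies as it stands to the dual of any uncountable discrete abelian group, and Theorem \ref{group} follows at once.

\subsection{Acknowledgements}

Theorem \ref{group} is due to Gould, and the idea of considering spaces without $G_\delta$ points and the final passage from a subgroup to $G$ are taken from \cite{GOU}. Noncommuting projections in $M_2$ were used to obstruct \emph{commutative} lifts of uncountable families by Akemann and Doner \cite{AD}; see also \cite{BK,VAC}. Extension problems for positive maps on $C(X)$ with commutative range were studied by Ditor and Haydon \cite{DH}, who found an obstruction when $X$ has weight greater than $\aleph_1$. No result from these papers is used below.

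\section{Proof of Theorem \ref{space}}

Our quotient will be the restriction of $M_2$-valued functions from the square $X\times X$ to a pair of axes. The only tool we need is the multiplicative domain \cite[Proposition 1.5.7]{BO}: a cpc map $\psi$ satisfies $\psi(a)^*\psi(a)\leq\psi(a^*a)$, and if equality holds for both $a$ and $a^*$, then $\psi(ab)=\psi(a)\psi(b)$ and $\psi(ba)=\psi(b)\psi(a)$ for all $b$.

\begin{lem}\label{mult}
Let $X$ be a compact Hausdorff space and $\psi:C(X)\rightarrow M_2$ a cpc map. If $u\in C(X)$ and $\psi(u)$ are both unitary, then $\psi(u)$ commutes with $\psi(f)$ for all $f\in C(X)$.
\end{lem}

\begin{proof}
We have $1=\psi(u)^*\psi(u)\leq\psi(u^*u)\leq 1$, and likewise for $u^*$. Hence $\psi(u)\psi(f)=\psi(uf)=\psi(fu)=\psi(f)\psi(u)$.
\end{proof}

\begin{thm}\label{space2}
If $X$ is a nonempty compact Hausdorff space with no $G_\delta$ points, then $C(X)$ fails the LP.
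\end{thm}

\begin{proof}
Since $X$ has no isolated points, it contains pairwise disjoint nonempty open sets $U_1,U_2,\dots$. Choose continuous $f_n:X\rightarrow[0,1]$ vanishing off $U_n$ and attaining the value $1$. The unitary $u:=\exp(i\sum_n 2^{-n}f_n)\in C(X)$ has infinite range, so by compactness it fails to be locally constant at some $z\in X$. After multiplying $u$ by a scalar, we may assume that
\begin{equation}\label{closure}
    u(z)=1\quad\text{and}\quad z\in\overline{\{x\in X:u(x)\neq 1\}}.
\end{equation}

Fix projections $p,q\in M_2$ with $pq\neq qp$, and let
\[W:=(X\times\{z\})\cup(\{z\}\times X).\]
By the Tietze theorem, restriction to $W$ makes $C(W,M_2)$ a quotient of $C(X\times X,M_2)$. Define a unital $*$-homomorphism $\phi:C(X)\rightarrow C(W,M_2)$ by
\begin{align*}
    \phi(f)(x,z)&:=f(x)p+f(z)(1-p),\\
    \phi(f)(z,y)&:=f(y)q+f(z)(1-q).
\end{align*}
Both formulas give $f(z)1$ at $(z,z)$, so $\phi(f)$ is well defined and continuous.

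Suppose that $\phi$ has a cpc lift $\theta:C(X)\rightarrow C(X\times X,M_2)$. As $X$ is compact, the function
\[y\mapsto\sup_{x\in X}\|\theta(u)(x,y)-\theta(u)(x,z)\|\]
is continuous. Its zero set is a $G_\delta$ containing $z$, so it also contains a point $y\neq z$. For this $y$ and every $x\in X$,
\[\theta(u)(x,y)=\theta(u)(x,z)=u(x)p+(1-p)=1+(u(x)-1)p.\]
This matrix is unitary, so Lemma \ref{mult} applies to the cpc map $f\mapsto\theta(f)(x,y)$. It shows that
\[p\text{ commutes with }\theta(f)(x,y)\quad\text{whenever }f\in C(X)\text{ and }u(x)\neq1.\]
By \eqref{closure} and continuity in $x$, the projection $p$ also commutes with $\theta(f)(z,y)$ for all $f\in C(X)$. Now choose $f$ with $f(y)=1$ and $f(z)=0$. Then
\[\theta(f)(z,y)=\phi(f)(z,y)=q,\]
which contradicts $pq\neq qp$.
\end{proof}

\section{Proof of Theorem \ref{group}}

It remains to check the hypothesis of Theorem \ref{space} for a dual group.

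\begin{lem}\label{dual}
The dual $\widehat{H}$ of an uncountable discrete abelian group $H$ has no $G_\delta$ points.
\end{lem}

\begin{proof}
Let $V_1,V_2,\dots$ be open neighborhoods of $\chi\in\widehat{H}$. Each $V_n$ contains all characters that agree with $\chi$ on some finite set $F_n\subseteq H$. The subgroup $K$ generated by $\bigcup_n F_n$ is countable, so $H/K$ is nontrivial and has a nontrivial character $\eta$. Viewing $\eta$ as a character of $H$, we get $\chi\eta\in\bigcap_n V_n$ and $\chi\eta\neq\chi$.
\end{proof}

\begin{thm}\label{group2}
If a discrete group $G$ has an uncountable abelian subgroup, then $C^*(G)$ fails the LP. This applies in particular when $G$ itself is uncountable and abelian.
\end{thm}

\begin{proof}
Let $H\leq G$ be uncountable and abelian. Since $C^*(H)\cong C(\widehat{H})$, Lemma \ref{dual} and Theorem \ref{space2} give a cpc map $\phi:C^*(H)\rightarrow B/J$ with no cpc lift. As for any subgroup, $C^*(H)$ embeds canonically in $C^*(G)$, and there is a ucp map $E:C^*(G)\rightarrow C^*(H)$ which is the identity on $C^*(H)$ \cite[Proposition 2.5.8 and Corollary 2.5.12]{BO}. A cpc lift of $\phi E$ would restrict on $C^*(H)$ to a cpc lift of $\phi$. So $\phi E$ has no cpc lift, and $C^*(G)$ fails the LP.
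\end{proof}

\end{document}
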